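\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\injd}{\operatorname{id}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\ddim}{\operatorname{\mathbf{dim}}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\git}{/\!\!/}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

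\begin{document}
\pagestyle{plain}

\title{A short proof of the invariant-theoretic characterization of tame tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chindris proved that the tameness of a tilted algebra is detected by its fields of rational invariants, and also by the moduli spaces of its stable irreducible components. We give a short proof that uses no structure theory of tame or wild tilted algebras. In the tame case, a quotient of two determinants maps each moduli curve isomorphically onto $\PP^1$. In the wild case, a smallest dimension vector with negative Euler form is stable, and three times this vector has a singular moduli space.

The first argument also shows that, over an arbitrary tame algebra, the moduli space of a stable irreducible component is a point or $\PP^1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

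\section{Introduction}

We fix an algebraically closed field $k$ of characteristic zero. An algebra means a finite-dimensional bound quiver algebra over $k$, and a module means a finite-dimensional left module.

By Drozd's theorem \cite{Dro}, an algebra is either tame or wild. In the first case the indecomposable modules of each dimension lie in finitely many one-parameter families, while in the second there are families with arbitrarily many parameters. For path algebras and canonical algebras, this alternative was expressed through invariant theory in \cite{Chi11,Dom11}. The purpose of this paper is to give a simple proof of the corresponding theorem for tilted algebras, which is due to Chindris \cite[Theorem 1.1]{Chi13}.

\begin{theorem}\label{main-thm}
For a tilted algebra $A$, the four statements below are equivalent. In them, $\dd$ runs through the generic roots of $A$, $C$ through the indecomposable irreducible components of $\module(A,\dd)$, and $\theta$ through the integral weights with $C^s_\theta\neq\emptyset$.
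\begin{enumerate}
\item $A$ is tame.
\item Every field $k(C)^{\GL(\dd)}$ is isomorphic to $k$ or to $k(x)$.
\item Every moduli space $\M(C)^{ss}_\theta$ is a point or is isomorphic to $\PP^1$.
\item Every moduli space $\M(C)^{ss}_\theta$ is smooth.
\end{enumerate}
\end{theorem}

In the tame case, the proof in \cite{Chi13} uses the description and normality of module varieties obtained by Bobi\'nski and Skowro\'nski \cite{BS}, together with exceptional sequences and $\theta$-stable decompositions. In the wild case, it finds a wild concealed convex subcategory by results of Kerner and Strauss, shows that suitable moduli spaces survive tilting, and then quotes the hereditary case. Bobi\'nski \cite{Bob} later described the moduli spaces of all semi-stable components over tame quasi-tilted algebras. He combined determinantal semi-invariants with the structure theory of these algebras, and relied on the argument of Chindris for the wild case. Carroll and Chindris \cite{CC1,CC2} saw that rationality follows directly from the definition of tameness, and we use their argument for $(1)\Rightarrow(2)$. It leaves open whether the moduli curves are normal.

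About tilted algebras we use only the basic tilting theorem and the fact that an indecomposable module has projective or injective dimension at most one. Two observations replace the rest. First, the determinantal semi-invariant of a stable module $X$ vanishes on the semi-stable locus only along the orbit of $X$, and it does so to first order. A quotient of two such semi-invariants therefore has degree one on a moduli curve, and no normality result is needed. Second, a smallest dimension vector with negative Euler form carries stable modules, by a dimension count over the algebra itself. The direct sum of three of them is a singular point of a moduli space.

Together with a theorem of Crawley-Boevey, the first observation applies to every tame algebra. The following by-product is not used in the proof of Theorem \ref{main-thm}.

\begin{theorem}\label{tame-thm}
Statements $(2)$, $(3)$ and $(4)$ hold for every tame algebra. For a strongly simply connected algebra, each of them is equivalent to tameness.
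\end{theorem}

Chindris and Kinser \cite[Section 1.1]{CK} record the smoothness of these curves over tame algebras as an open question, and we know of no earlier answer. The second assertion is the form of Weyman's conjecture stated in \cite{Chi13}, where $(4)\Rightarrow(1)$ is proved. For strongly simply connected algebras of polynomial growth, Gilbert \cite{Gil} describes all irreducible components of all moduli spaces. We consider only components that contain a stable module.

Several of our tools are borrowed. Determinantal semi-invariants come from \cite{Sch91,DW,Dom02}. The weight and the dimension count in Lemma \ref{stable-lemma} adapt Schofield's argument for quivers \cite{Sch92}, using general presentations as in \cite{DF}. Tripling a dimension vector and taking an \'etale slice is the method of Domokos for quivers \cite{Dom11}, which builds on \cite{ALB}. Lemma \ref{negative-lemma} is Kerner's criterion \cite{Ker}. We prove it directly, by a count of nilpotent endomorphisms that goes back to Kac \cite{Kac} (see also \cite{KR}).

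Section \ref{background-sec} collects standard facts on module varieties and treats rational invariants. Section \ref{moduli-sec} gives, for arbitrary algebras, one criterion for a moduli space to be $\PP^1$ and one for it to be singular. Section \ref{tilted-sec} applies them to prove both theorems.

\section{Background on module varieties}\label{background-sec}

Let $A=kQ/I$ and let $\dd$ be a dimension vector. The $A$-module structures on $(k^{\dd(i)})_{i\in Q_0}$ form an affine variety $\module(A,\dd)$. The orbits of $\GL(\dd)=\prod_i\GL(\dd(i))$ on it are the isomorphism classes, and the stabilizer of $M$ is $\Aut_A(M)$. An irreducible component is \emph{indecomposable} if it has a dense open subset of indecomposable modules, and $\dd$ is a \emph{generic root} if such a component exists.

If $A$ has finite global dimension, its Euler form is given by
$$
\langle\ddim M,\ddim N\rangle=\sum_{l\geq0}(-1)^l\dim\Ext^l_A(M,N),\qquad \chi_A(\dd)=\langle\dd,\dd\rangle .
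$$

A tangent vector $\xi$ to $\module(A,\dd)$ at $M$ defines a self-extension $E_\xi$ of $M$, on which an arrow $a$ acts by
$\left(\begin{smallmatrix}M(a)&\xi(a)\\0&M(a)\end{smallmatrix}\right)$.
We need two standard facts \cite{Voi,Gei}.
\begin{enumerate}
\item[(V1)] The extension $E_\xi$ splits if and only if $\xi$ is tangent to the orbit of $M$.
\item[(V2)] If $\Ext^2_A(M,M)=0$, then $\module(A,\dd)$ is smooth at $M$, and $\xi\mapsto E_\xi$ identifies the normal space to the orbit at $M$ with $\Ext^1_A(M,M)$, compatibly with $\Aut_A(M)$.
\end{enumerate}

\subsection{Tameness and rational invariants}

The algebra $A$ is \emph{tame} if, in each dimension, almost all indecomposable modules are fibres of finitely many $A$-$k[x]$-bimodules that are free of finite rank over $k[x]$. After adding constant families for the exceptions, we get for each $\dd$ finitely many morphisms $\Aff^1\to\module(A,\dd)$ whose images together meet every orbit of indecomposable modules.

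If $A$ is not tame, Drozd's theorem says that it is \emph{wild}: there is an $A$-$k\langle x,y\rangle$-bimodule, free of finite rank over $k\langle x,y\rangle$, whose tensor functor preserves indecomposability and non-isomorphism. In particular, there is an $A$-$k[x,y]$-bimodule, free of finite rank over $k[x,y]$, whose fibres $M_z$, $z\in\Aff^2$, are indecomposable and pairwise non-isomorphic.

\begin{lemma}[cf.\ \cite{CC1,CC2}]\label{rational-lemma}
If $A$ is tame and $C\subseteq\module(A,\dd)$ is an indecomposable irreducible component, then $k(C)^{\GL(\dd)}\simeq k$ or $k(x)$.
\end{lemma}

\begin{proof}
Since $C$ is irreducible and its indecomposable modules are dense, $C$ lies in the closure of $\GL(\dd)\cdot\mu(\Aff^1)$ for one of the above morphisms $\mu$. This closure is irreducible, so it equals $C$. The dominant equivariant morphism $\GL(\dd)\times\Aff^1\to C$ embeds $k(C)^{\GL(\dd)}$ into $k(\GL(\dd)\times\Aff^1)^{\GL(\dd)}=k(x)$. Now apply L\"uroth's theorem.
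\end{proof}

\section{Moduli spaces of modules}\label{moduli-sec}

We recall the results of King \cite{K}. Let $\theta\in\mathbb Z^{Q_0}$ be an integral weight, viewed as a linear form on dimension vectors. A module $M$ with $\theta(\ddim M)=0$ is \emph{$\theta$-semi-stable} if $\theta(\ddim M')\leq0$ for all submodules $M'$. It is \emph{$\theta$-stable} if moreover $M\neq0$ and the inequality is strict for $0\neq M'\neq M$. The semi-stable modules form an exact abelian subcategory whose simple objects are the stable modules. Thus a stable module $X$ has $\End_A(X)=k$, and a non-zero map from $X$ to a semi-stable module is injective.

For an irreducible component $C\subseteq\module(A,\dd)$, the stable and semi-stable loci $C^s_\theta\subseteq C^{ss}_\theta$ are open, and there is a good quotient
$$
\pi:C^{ss}_\theta\longrightarrow\M(C)^{ss}_\theta
$$
onto a projective variety. Each fibre of $\pi$ contains exactly one closed orbit, and the closed orbits are those of direct sums of stable modules. On $C^s_\theta$, the map $\pi$ is a geometric quotient onto an open subset. Hence, if $C^s_\theta\neq\emptyset$, then $C$ is indecomposable and
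\begin{equation}\label{field-eq}
k(\M(C)^{ss}_\theta)=k(C)^{\GL(\dd)},\qquad \dim\M(C)^{ss}_\theta=\dim C-\dim\GL(\dd)+1 .
\end{equation}

\subsection{Moduli curves}

\begin{proposition}\label{curve-prop}
Let $C\subseteq\module(A,\dd)$ be an irreducible component with $\dim\M(C)^{ss}_\theta=1$. Suppose that $C^s_\theta$ contains infinitely many pairwise non-isomorphic modules $X$ whose minimal projective presentation $P_1\to P_0\to X\to0$ satisfies
\begin{equation}\label{square-eq}
\dim\Hom_A(P_0,X)=\dim\Hom_A(P_1,X).
\end{equation}
Then $\M(C)^{ss}_\theta\simeq\PP^1$.
\end{proposition}

\begin{proof}
The dimensions of $P_0$ and $P_1$ are bounded in terms of $\dd$, so only finitely many pairs $(P_0,P_1)$ occur. Also, a curve has only finitely many singular points. We can therefore choose two of the given modules, $X\not\simeq Y$, with presentations $f_X,f_Y:P_1\to P_0$ between the same projectives, and with $\pi(X)$ a smooth point.

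For $M\in C$, identify $\Hom_A(Ae_i,M)$ with $k^{\dd(i)}$, where $e_i$ is the idempotent at the vertex $i$. By \eqref{square-eq}, the map $D(M)=\Hom_A(f_X,M)$ is then a square matrix. Its entries are polynomials in $M$, and its kernel is $\Hom_A(X,M)$. Put $c^X(M)=\det D(M)$, and define $c^Y$ in the same way. Replacing $M$ by $g\cdot M$ multiplies both determinants by the same character of $g$, because this character depends only on $P_0$ and $P_1$.

If $M\in C^{ss}_\theta$, a non-zero map $X\to M$ is injective, and hence bijective. So the zero set of $c^X$ in $C^{ss}_\theta$ is the orbit of $X$, and that of $c^Y$ is the orbit of $Y$. These are disjoint, so $c^X/c^Y$ is an invariant morphism $C^{ss}_\theta\to\PP^1$. It descends to a morphism
$$
\varphi:\M(C)^{ss}_\theta\to\PP^1\qquad\text{with}\qquad\varphi^{-1}(0)=\{\pi(X)\}.
$$

We claim that this zero is simple. The orbit of $X$ has smaller dimension than $C$, so some $\xi\in T_XC$ is not tangent to it. By (V1), $E_\xi$ does not split. As $\End_A(X)=k$, this gives $\dim\Hom_A(X,E_\xi)=1$. Let $D'$ be the derivative of $D$ at $X$ along $\xi$. The matrix $D(X)$ has corank one, so in suitable bases of its source and target it is $\operatorname{diag}(0,1,\dots,1)$. The derivative of $c^X$ along $\xi$ is then the entry $D'_{11}$. If this entry were zero, the matrix
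$$
\Hom_A(f_X,E_\xi)=\begin{pmatrix}D(X)&D'\\0&D(X)\end{pmatrix}
$$
would have a two-dimensional kernel. But this kernel is $\Hom_A(X,E_\xi)$. So $\varphi\circ\pi$ has non-zero differential at $X$, and $\varphi$ has non-zero differential at the smooth point $\pi(X)$. This proves the claim.

Thus $\varphi$ is a finite morphism of degree one from an irreducible projective curve onto $\PP^1$. Since $\PP^1$ is normal, $\varphi$ is an isomorphism.
\end{proof}

\subsection{Singular points}

We use Luna's slice theorem \cite[Section III.1]{Lun}, applied to the preimage under $\pi$ of an affine open set. Let $M\in C^{ss}_\theta$ be a smooth point whose orbit is closed in $C^{ss}_\theta$. Let $\Gamma$ be its stabilizer and $N$ the normal space to its orbit at $M$. Then there are a variety $S$ and \'etale morphisms
$$
\M(C)^{ss}_\theta\xleftarrow{\ p\ }S\xrightarrow{\ q\ }N\git\Gamma
$$
that send some point of $S$ to $\pi(M)$ and to the image of $0$, respectively. Moreover, for every $s\in S$, the fibre $\pi^{-1}(p(s))$ is equivariantly isomorphic to $\GL(\dd)\times^\Gamma F_s$, where $F_s\subseteq N$ is the fibre over $q(s)$.

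\begin{proposition}\label{singular-prop}
Let $X_1,X_2,X_3$ be pairwise non-isomorphic $\theta$-stable modules, and put $M=X_1\oplus X_2\oplus X_3$. Suppose that $\Ext^2_A(M,M)=0$ and that $\Ext^1_A(X_i,X_j)\neq0$ for all $i\neq j$. Then the irreducible component $C$ through $M$ satisfies $C^s_\theta\neq\emptyset$, and $\M(C)^{ss}_\theta$ is singular at $\pi(M)$.
\end{proposition}

\begin{proof}
By (V2), $M$ is a smooth point, so $C$ is unique and the slice theorem applies. Here $\Gamma=(k^*)^3$ and $N=\bigoplus_{i,j}\Ext^1_A(X_i,X_j)$, with $t\in\Gamma$ acting on the summand $(i,j)$ by $t_j/t_i$. For each $i\neq j$, choose a non-zero linear form $x_{ij}$ on that summand. In the graded ring $R=k[N]^\Gamma$ we have
$$
(x_{12}x_{21})(x_{23}x_{32})(x_{31}x_{13})=(x_{12}x_{23}x_{31})(x_{21}x_{32}x_{13}).
$$
The element $x_{12}x_{21}$ is irreducible in $R$, since its linear factors are not invariant. It divides neither of the two factors on the right. So $R$ is not factorial, and hence is not a polynomial ring. A connected graded algebra that is regular at its irrelevant ideal is a polynomial ring. Therefore $N\git\Gamma$ is singular at the image of $0$, and $\M(C)^{ss}_\theta$ is singular at $\pi(M)$.

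The image of $q$ is open and non-empty, so the invariant $\prod_{i\neq j}x_{ij}$ is non-zero at $q(s)$ for some $s\in S$. Every point of $F_s$ then has stabilizer $\{t_1=t_2=t_3\}$. Hence every module in $\pi^{-1}(p(s))$ has only scalar automorphisms. One of these modules is a direct sum of stable modules, and it must then be stable.
\end{proof}

\section{Tilted algebras}\label{tilted-sec}

Let $A=\End_H(T)^{op}$ be a tilted algebra, where $H=k\Delta$ is the path algebra of an acyclic quiver and $T$ is a basic tilting $H$-module. Put
$$
\mathcal T=\{L\mid\Ext^1_H(T,L)=0\},\qquad\mathcal F=\{L\mid\Hom_H(T,L)=0\}.
$$
The class $\mathcal T$ is closed under quotients and $\mathcal F$ is closed under submodules. We use the following textbook facts \cite[Chapter VI and Section VIII.3]{ASS}.
\begin{enumerate}
\item[(T1)] For an indecomposable $A$-module $M$, exactly one of $T\otimes_AM\in\mathcal T$ and $\Tor_1^A(T,M)\in\mathcal F$ is non-zero. That module is indecomposable and determines $M$. For $L$ in $\mathcal T$ or in $\mathcal F$, the $A$-module $L'=\Hom_H(T,L)$ or $L'=\Ext^1_H(T,L)$, respectively, satisfies $\chi_A(\ddim L')=\chi_H(\ddim L)$.
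\item[(T2)] The global dimension of $A$ is at most two, and every indecomposable $A$-module $X$ has $\pd X\leq1$ or $\injd X\leq1$.
\end{enumerate}

Condition (T2) passes to $A^{op}$. Transposing matrices identifies $\module(A,\dd)$ with $\module(A^{op},\dd)$ and preserves orbits. It exchanges $\pd$ with $\injd$ and $\theta$-(semi-)stability with $(-\theta)$-(semi-)stability, and it transposes the Euler form. We refer to this as \emph{duality}.

By (T2), every indecomposable $X$ has $\Ext^2_A(X,X)=0$, so
\begin{equation}\label{euler-eq}
\chi_A(\ddim X)=\dim\End_A(X)-\dim\Ext^1_A(X,X).
\end{equation}
Applying this and (V2) to a stable module in an irreducible component $C\subseteq\module(A,\dd)$ gives $\dim C=\dim\GL(\dd)-\chi_A(\dd)$. By \eqref{field-eq},
\begin{equation}\label{dim-eq}
\dim\M(C)^{ss}_\theta=1-\chi_A(\dd)\qquad\text{whenever }C^s_\theta\neq\emptyset .
\end{equation}

\subsection{Singular moduli spaces in the wild case}

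The first lemma is a known result of Kerner \cite{Ker}. We include a proof so that nothing depends on the structure theory of wild tilted algebras.

\begin{lemma}\label{negative-lemma}
If $A$ is a wild tilted algebra, then $\chi_A(\dd)<0$ for some dimension vector $\dd$.
\end{lemma}

\begin{proof}
Take a family $(M_z)_{z\in\Aff^2}$ of pairwise non-isomorphic indecomposable $A$-modules. By generic freeness, the modules $T\otimes_AM_z$ and $\Tor^A_1(T,M_z)$ form algebraic families of $H$-modules over a dense open set $Z\subseteq\Aff^2$. By (T1), after shrinking $Z$, one of these families gives a morphism $Z\to\module(H,\alpha)$, $z\mapsto N_z$, for some dimension vector $\alpha$. Here the $N_z$ are pairwise non-isomorphic, indecomposable, and in $\mathcal T$ or $\mathcal F$. We may also assume that $e=\dim\End_H(N_z)$ is constant.

Put $g=\dim\GL(\alpha)$. Let $W$ be the constructible set of pairs $(N,\phi)$, where $N\in\module(H,\alpha)$ is isomorphic to some $N_z$ and $\phi\in\End_H(N)$ is nilpotent. These $N$ form a set of dimension $g-e+2$. For each of them, the $\phi$ form a vector space of dimension $e-1$. Hence $\dim W=g+1$.

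The maps $\phi$ fall into finitely many $\GL(\alpha)$-conjugacy classes. For $r\geq1$, let $\beta_r=\ddim(\im\phi^{r-1}/\im\phi^r)$, so that $\beta_r(i)$ counts the Jordan blocks of size at least $r$ at the vertex $i$. By the usual formula for maps intertwining two nilpotent operators, the conjugacy class of $\phi$ has dimension $g-\sum_r\sum_{i\in\Delta_0}\beta_r(i)^2$. By the same formula, the points of $\module(H,\alpha)$ that commute with $\phi$ form a vector space of dimension $\sum_r\sum_{(i\to j)\in\Delta_1}\beta_r(i)\beta_r(j)$. So the part of $W$ over this class has dimension at most $g-\sum_r\chi_H(\beta_r)$.

It follows that $\chi_H(\beta_r)<0$ for some $(N,\phi)\in W$ and some $r$. Now $\beta_r$ is the dimension vector of the quotient $\im\phi^{r-1}/\im\phi^r$ of $N$, and also of the submodule $\ker\phi\cap\im\phi^{r-1}$ of $N$. The former lies in $\mathcal T$ if $N$ does, and the latter lies in $\mathcal F$ if $N$ does. In either case (T1) finishes the proof.
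\end{proof}

\begin{lemma}\label{stable-lemma}
Let $A$ be an algebra satisfying {\rm(T2)}, and let $\dd$ be a dimension vector of least total dimension with $\chi_A(\dd)<0$. Put $\theta=\langle\dd,\cdot\rangle-\langle\cdot,\dd\rangle$. Then there is a $\theta$-stable module of dimension vector $\dd$.
\end{lemma}

\begin{proof}
If $\dd=\ba+\bb$ with $\ba,\bb$ non-zero dimension vectors, then minimality gives
\begin{equation}\label{minimal-eq}
\langle\ba,\bb\rangle+\langle\bb,\ba\rangle=\chi_A(\dd)-\chi_A(\ba)-\chi_A(\bb)<0 .
\end{equation}

Choose $X\in\module(A,\dd)$ with $\dim\End_A(X)$ minimal. Suppose that $X=U\oplus V$ with $U,V\neq0$. By \eqref{minimal-eq} we may assume that $\langle\ddim U,\ddim V\rangle<0$, so there is a non-split sequence $0\to V\to E\to U\to0$. The identity of $U$ does not lift to $E$, so left exactness of $\Hom$ gives $\dim\End_A(E)<\dim\End_A(X)$. This contradiction shows that $X$ is indecomposable. The lemma is invariant under duality, so we may assume that $X$ has a projective resolution $0\to P_1\to P_0\to X\to0$.

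Put $\mathcal H=\Hom_A(P_1,P_0)$. A general $f\in\mathcal H$ is injective, so $\ddim\coker f=\dd$. We will show that $\coker f$ is $\theta$-stable. Let $h_0,h_1$ be the linear forms with $h_i(\ddim V)=\dim\Hom_A(P_i,V)$. Then $h_0-h_1=\langle\dd,\cdot\rangle$.

Fix a decomposition $\dd=\ba+\bb$ with $\langle\ba,\bb\rangle<0$. Consider the projective variety of submodules $K\subseteq P_0$ with $\ddim P_0/K=\bb$. Its tangent space at $K$ embeds into $\Hom_A(K,V)$, where $V=P_0/K$ (see \cite[Section 3]{Sch92}). If $V$ is indecomposable, then \eqref{euler-eq} and the exact sequence
$$
0\to\End_A(V)\to\Hom_A(P_0,V)\to\Hom_A(K,V)\to\Ext^1_A(V,V)\to0
$$
give $\dim\Hom_A(K,V)=h_0(\bb)-\chi_A(\bb)$. So the $K$ with indecomposable quotient lie in a closed subset of dimension at most $h_0(\bb)-\chi_A(\bb)$. For each $K$, the maps $f$ with $\im f\subseteq K$ form a subspace of codimension $h_1(\bb)$ in $\mathcal H$. Therefore the $f$ whose cokernel has an indecomposable quotient of dimension vector $\bb$ lie in a closed set of dimension at most
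$$
\dim\mathcal H+h_0(\bb)-h_1(\bb)-\chi_A(\bb)=\dim\mathcal H+\langle\ba,\bb\rangle<\dim\mathcal H .
$$

There are finitely many decompositions of $\dd$, so a general $f$ avoids all these closed sets. Let $V$ be a proper indecomposable quotient of $\coker f$, and put $\bb=\ddim V$ and $\ba=\dd-\bb$. Then $\langle\ba,\bb\rangle\geq0$, and so $\langle\bb,\ba\rangle<0$ by \eqref{minimal-eq}. Hence
$$
\theta(\bb)=\langle\ba,\bb\rangle-\langle\bb,\ba\rangle>0 .
$$
Every proper non-zero quotient of $\coker f$ is a direct sum of such modules $V$, so $\theta$ is positive on it. Since $\theta(\dd)=0$, this says that $\coker f$ is $\theta$-stable.
\end{proof}

\begin{proposition}\label{wild-prop}
A wild tilted algebra has an indecomposable irreducible component $C$ and an integral weight $\theta$ such that $C^s_\theta\neq\emptyset$ and $\M(C)^{ss}_\theta$ is singular.
\end{proposition}

\begin{proof}
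By Lemmas \ref{negative-lemma} and \ref{stable-lemma}, there is a $\theta$-stable module whose dimension vector $\dd$ has $\chi_A(\dd)<0$. By \eqref{dim-eq}, there are infinitely many isomorphism classes of such modules. By (T2), we can choose three of them, $X_1,X_2,X_3$, that all have $\pd\leq1$ or all have $\injd\leq1$. Then $\Ext^2_A(X_i,X_j)=0$ for all $i,j$. For $i\neq j$ we also have $\Hom_A(X_i,X_j)=0$, and so
$$
\dim\Ext^1_A(X_i,X_j)=-\chi_A(\dd)>0 .
$$
Proposition \ref{singular-prop} now gives a component $C\subseteq\module(A,3\dd)$ with $C^s_\theta\neq\emptyset$ and singular moduli space. It is indecomposable because it contains a stable module.
\end{proof}

\subsection{Quotient varieties in the tame case}

We can now prove the results of the introduction.

\begin{proof}[Proof of Theorem \ref{main-thm}]
The implication $(1)\Rightarrow(2)$ is Lemma \ref{rational-lemma}, and $(3)\Rightarrow(4)$ is clear. The implication $(4)\Rightarrow(1)$ follows from Proposition \ref{wild-prop} and Drozd's theorem.

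For $(2)\Rightarrow(3)$, let $C^s_\theta\neq\emptyset$. By \eqref{field-eq}, $\M(C)^{ss}_\theta$ is a point or a curve. Suppose that it is a curve. Then $\chi_A(\dd)=0$ by \eqref{dim-eq}, and $C^s_\theta$ contains infinitely many orbits. By (T2) and duality, we may assume that infinitely many of them consist of modules $X$ with $\pd X\leq1$. The minimal presentation of such an $X$ is a resolution, so
$$
\dim\Hom_A(P_0,X)-\dim\Hom_A(P_1,X)=\chi_A(\dd)=0 .
$$
Proposition \ref{curve-prop} gives $\M(C)^{ss}_\theta\simeq\PP^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame-thm}]
Let $A$ be any tame algebra. Statement $(2)$ is Lemma \ref{rational-lemma}. So if $C^s_\theta\neq\emptyset$, then $\M(C)^{ss}_\theta$ is a point or a curve. Suppose that it is a curve. Crawley-Boevey \cite[Theorem D]{CB} proved that, in each dimension, all but finitely many indecomposable modules $X$ over a tame algebra satisfy $\tau X\simeq X$, where $\tau$ is the Auslander--Reiten translate. For a minimal presentation of $X$, the definition of $\tau$ gives an exact sequence
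$$
0\to\End_A(X)\to\Hom_A(P_0,X)\to\Hom_A(P_1,X)\to\Hom_A(X,\tau X)^*\to0 .
$$
Thus $\tau X\simeq X$ implies \eqref{square-eq}, and Proposition \ref{curve-prop} yields $(3)$ and $(4)$.

Now let $A$ be strongly simply connected and not tame. By \cite[Corollary 1]{BPS}, $A$ has a convex hypercritical subcategory $B$, and $B$ is a wild tilted algebra. We have $\module(B,\dd)=\module(A,\dd)$ for $\dd$ supported on $B$. By Theorem \ref{main-thm}, each of $(2)$, $(3)$, $(4)$ fails for $B$, and therefore fails for $A$.
\end{proof}

\begin{remark}
In the proof of Theorem \ref{main-thm}, the tilting module appears only in Lemma \ref{negative-lemma}. Everything else needs only (T2), which holds for all quasi-tilted algebras \cite{HRS}. The conclusion of Lemma \ref{negative-lemma} holds for them by \cite[Theorem A]{Sko}. So the same proof gives Theorem \ref{main-thm} for quasi-tilted algebras; compare \cite{Bob}.
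\end{remark}

\begin{thebibliography}{99}

\bibitem{ALB} J.~Adriaenssens and L.~Le Bruyn. Local quivers and stable representations. \emph{Comm. Algebra}, 31:1777--1797, 2003.

\bibitem{ASS} I.~Assem, D.~Simson, and A.~Skowro\'nski. \emph{Elements of the representation theory of associative algebras, Vol.~1}. Cambridge University Press, 2006.

\bibitem{Bob} G.~Bobi\'nski. On moduli spaces for quasitilted algebras. \emph{Algebra Number Theory}, 8:1521--1538, 2014. arXiv:1312.5470.

\bibitem{BS} G.~Bobi\'nski and A.~Skowro\'nski. Geometry of modules over tame quasi-tilted algebras. \emph{Colloq. Math.}, 79:85--118, 1999.

\bibitem{BPS} Th.~Br\"ustle, J.~A. de la Pe\~na, and A.~Skowro\'nski. Tame algebras and Tits quadratic forms. \emph{Adv. Math.}, 226:887--951, 2011.

\bibitem{CC1} A.~T. Carroll and C.~Chindris. On the invariant theory for acyclic gentle algebras. \emph{Trans. Amer. Math. Soc.}, 367:3481--3508, 2015. arXiv:1210.3579.

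\bibitem{CC2} A.~T. Carroll and C.~Chindris. Moduli spaces of modules of Schur-tame algebras. \emph{Algebr. Represent. Theory}, 18:961--976, 2015. arXiv:1407.7775.

\bibitem{Chi11} C.~Chindris. Geometric characterizations of the representation type of hereditary algebras and of canonical algebras. \emph{Adv. Math.}, 228:1405--1434, 2011.

\bibitem{Chi13} C.~Chindris. On the invariant theory for tame tilted algebras. \emph{Algebra Number Theory}, 7:193--214, 2013. arXiv:1109.2915.

\bibitem{CK} C.~Chindris and R.~Kinser. Decomposing moduli of representations of finite-dimensional algebras. \emph{Math. Ann.}, 372:555--580, 2018. arXiv:1705.10255.

\bibitem{CB} W.~Crawley-Boevey. On tame algebras and bocses. \emph{Proc. London Math. Soc. (3)}, 56:451--483, 1988.

\bibitem{DF} H.~Derksen and J.~Fei. General presentations of algebras. \emph{Adv. Math.}, 278:210--237, 2015.

\bibitem{DW} H.~Derksen and J.~Weyman. Semi-invariants for quivers with relations. \emph{J. Algebra}, 258:216--227, 2002.

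\bibitem{Dom02} M.~Domokos. Relative invariants for representations of finite dimensional algebras. \emph{Manuscripta Math.}, 108:123--133, 2002.

\bibitem{Dom11} M.~Domokos. On singularities of quiver moduli. \emph{Glasg. Math. J.}, 53:131--139, 2011.

\bibitem{Dro} Yu.~A. Drozd. Tame and wild matrix problems. In \emph{Representations and quadratic forms}, pages 39--74. Akad. Nauk Ukrain. SSR Inst. Mat., Kiev, 1979.

\bibitem{Gei} Ch.~Geiss. Geometric methods in representation theory of finite dimensional algebras. In \emph{CMS Conf. Proc.} 19, pages 53--63. Amer. Math. Soc., 1996.

\bibitem{Gil} C.~Gilbert. Moduli of representations of strongly simply connected algebras of polynomial growth. Preprint, arXiv:2612.49619.

\bibitem{HRS} D.~Happel, I.~Reiten, and S.~O. Smal\o. Tilting in abelian categories and quasitilted algebras. \emph{Mem. Amer. Math. Soc.}, 120(575), 1996.

\bibitem{Kac} V.~G. Kac. Infinite root systems, representations of graphs and invariant theory. \emph{Invent. Math.}, 56:57--92, 1980.

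\bibitem{Ker} O.~Kerner. Tilting wild algebras. \emph{J. London Math. Soc. (2)}, 39:29--47, 1989.

\bibitem{K} A.~D. King. Moduli of representations of finite-dimensional algebras. \emph{Quart. J. Math. Oxford Ser. (2)}, 45:515--530, 1994.

\bibitem{KR} H.~Kraft and Ch.~Riedtmann. Geometry of representations of quivers. In \emph{London Math. Soc. Lecture Note Ser.} 116, pages 109--145. Cambridge University Press, 1986.

\bibitem{Lun} D.~Luna. Slices \'etales. \emph{Bull. Soc. Math. France, M\'emoire} 33:81--105, 1973.

\bibitem{Sch91} A.~Schofield. Semi-invariants of quivers. \emph{J. London Math. Soc. (2)}, 43:385--395, 1991.

\bibitem{Sch92} A.~Schofield. General representations of quivers. \emph{Proc. London Math. Soc. (3)}, 65:46--64, 1992.

\bibitem{Sko} A.~Skowro\'nski. Tame quasi-tilted algebras. \emph{J. Algebra}, 203:470--490, 1998.

\bibitem{Voi} D.~Voigt. \emph{Induzierte Darstellungen in der Theorie der endlichen, algebraischen Gruppen}. Lecture Notes in Math. 592. Springer, 1977.

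\end{thebibliography}

\end{document}
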